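\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\dis}{\mathrm{dis}_\Delta}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Linf}{\Lcal^{\Delta,\Omega}_{\omega_1\omega}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Scott Sentences for Approximate Isomorphism via Ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson \cite{Hanson} showed that, for a functional or uniformly uniformly continuous distortion system, the Scott sentence of a separable model determines it up to approximate isomorphism. We give a short proof that treats the two kinds of system together, under a single hypothesis on the weak modulus that follows from either of Hanson's. A pair of back-and-forth sequences defines a correlation between ultrapowers, and a reindexing argument brings this correlation down to the original structures. The proof needs no back-and-forth pseudo-metrics, no induced metrics on type spaces, and no syntactic characterization of functional systems.
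\end{abstract}

\maketitle

\section*{Introduction}

Separable structures at Banach-Mazur or Gromov-Hausdorff distance $0$ need not be isomorphic. The appropriate form of Scott's theorem for such a distance asks for an infinitary sentence whose separable models are exactly the structures at distance $0$ from a given one.

In \cite{MSA}, Ben Yaacov, Doucha, Nies, and Tsankov develop Scott analysis relative to a weak modulus of continuity, and obtain such sentences for isomorphism and for the Gromov-Hausdorff and Kadets distances. In \cite{Hanson}, Hanson extends their construction to two classes of \emph{distortion systems}. The \emph{uniformly uniformly continuous} (u.u.c.) systems include the two distances just named. The \emph{functional} systems correspond to Ben Yaacov's perturbations \cite{OnPert} and include the Banach-Mazur and Lipschitz distances. The subject of this paper is the resulting theorem \cite[Thm.~3.8]{Hanson}, which is Theorem~\ref{thm:Scott} below.

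Hanson's proof introduces a hierarchy of back-and-forth pseudo-metrics $r_\alpha$, uses the fact that structures at $r_\infty$-distance $0$ have the same Scott rank, and then compares $r_\infty$ with the given distance, separately for the two classes \cite[Cor.~3.5]{Hanson}. The comparison is short for u.u.c.\ systems. For functional systems it rests on a syntactic characterization of functionality \cite[Prop.~1.11(ii)]{Hanson}. This depends in turn on a description of the induced metrics on type spaces \cite[Prop.~1.16]{Hanson}, which is obtained from ultraproducts of two-sorted structures, saturation, and a Henkin construction.

In \cite{HP}, Hirvonen and Puljuj\"arvi build Scott sentences in an infinitary positive bounded logic, also for positive distances. They use one game for maps and another for correspondences. For maps, the transfer of Cauchy sequences from one structure to the other is an axiom, to be verified in each example. Games are also used by C\'uth, Doucha, and Kurka \cite{CDK} to show that distance-$0$ classes are Borel. For more recent treatments of Scott's theorem, see \cite{Bejarano} for isomorphism and \cite{ADI} for real-valued structures without a metric.

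Our proof starts from the following observation. Back-and-forth produces sequences $(a_i)$ in $\M$ and $(b_i)$ in $\N$ that match only asymptotically, and it takes work to extract a correlation between $\M$ and $\N$ from them. It takes none to extract a correlation between \emph{ultrapowers} of $\M$ and $\N$, since every point of an ultrapower is represented by a subsequence. The definition of functionality applies to this correlation as it stands. Moreover, if a point of $\M$ had a partner far from $\N$, then by reindexing it would have two partners far from each other. So a correlation of this form with small fibers descends to $\M$ and $\N$. This argument, given in Section~\ref{sec:ultra}, replaces the whole chain of results behind the functional case and covers the u.u.c.\ case at the same time. In Section~\ref{sec:Scott} we prove the theorem directly from the Scott formulas, without pseudo-metrics or any comparison of ranks. We do not reprove the identity between $r_\infty$ and the distance, which the theorem does not require.

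The Scott formulas and the use of tail-dense sequences are taken from \cite{MSA} and \cite{Hanson}. Lemma~\ref{lem:invariance} is a standard kind of estimate (compare \cite[Thm.~1.1]{MSA} and \cite{ADI}). The reindexing step plays the role of the Cauchy sequence arguments in \cite[Thm.~5.5]{MSA} and \cite[Cor.~3.5]{Hanson}, and it is similar in spirit to `intertwining through reparameterizations' for $C^\ast$-algebras (see \cite{Gabe} and \cite[Thm.~5.11]{TC}). No result of these papers is used in the proof.

For background on continuous logic, see \cite{MTFMS}. We use four basic facts. Formulas are bounded and uniformly continuous. In a countable language, the formulas in $n$ given variables form a separable space under the uniform norm. Each type space $S_n(T)$ is compact, and formulas are continuous on it. Finally, the value of a formula in an ultrapower is the ultralimit of its values at the coordinates (\L o\'s's theorem).

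\begin{nota}
Throughout, $T$ is a possibly incomplete theory in a countable language $\Lcal$, and $\M$ and $\N$ are metrically complete models of $T$. Uniform limits of formulas count as formulas. As in \cite[Sec.~3]{Hanson} we work with one sort, and we return to sorts in Section~\ref{sec:sorts}. We write $x\uparrow y$ for $\max(x,y)$ and $x\downarrow y$ for $\min(x,y)$. Connectives are $1$-Lipschitz if they are so for the max metric.
\end{nota}

\section{Approximate Isomorphism and Ultrapowers}\label{sec:ultra}

We begin with the relevant definitions from \cite{Hanson}.

\begin{defn}
A \emph{distortion system for $T$} is a set $\Delta$ of formulas that separates the points of every $S_n(T)$ and is closed under substitution of variables for variables, quantifiers, $1$-Lipschitz connectives, equivalence modulo $T$, and uniform limits.\footnote{Substitutions need not be injective, as in the proof of \cite[Prop.~1.11(ii)]{Hanson}. That paper also admits formulas in countably many variables. Such a formula is a uniform limit of formulas obtained by substituting $x_0$ for all but finitely many of its variables, so we may ignore them.}

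A relation $R\subseteq\M\times\N$ is a \emph{correlation} if it projects onto both factors, and an \emph{almost correlation} if it is a correlation between dense sub-pre-structures. Its \emph{fibers} are the sets $\{b:(a,b)\in R\}$ and $\{a:(a,b)\in R\}$. Writing $(\bar a,\bar b)\in R$ when $(a_j,b_j)\in R$ for all $j$, we put
\begin{align*}
\dis(R)&=\sup\{|\varphi^\M(\bar a)-\varphi^\N(\bar b)|:\varphi\in\Delta,\ (\bar a,\bar b)\in R\},\\
\rho_\Delta(\M,\N)&=\inf\{\dis(R):R\text{ is a correlation between }\M\text{ and }\N\}.
\end{align*}
\end{defn}

\begin{defn}
Let $\Delta$ be a distortion system for $T$.
\begin{enumerate}[label=(\roman*)]
\item $\Delta$ is \emph{functional} if, for some $\e_0>0$, every closed almost correlation of distortion less than $\e_0$ between models of $T$ is the graph of a bijection that is uniformly continuous in both directions.
\item $\Delta$ is \emph{u.u.c.}\ if for every $\e>0$ there is a $\delta>0$ such that $\dis(R^{<\delta})\leq\dis(R)+\e$ for all almost correlations $R$ between models of $T$. Here $R^{<\delta}$ is the open $\delta$-neighborhood of $R$ in the max metric.
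\end{enumerate}
\end{defn}

The two classes have a common property, and it is the only thing we will use about either of them.

\begin{lem}\label{lem:fibers}
Let $\Delta$ be functional or u.u.c. For every $\e>0$ there are $\delta\geq0$ and $\eta>0$ such that the following hold in models of $T$.
\begin{enumerate}[label=(\roman*)]
\item If $\varphi\in\Delta$ and $d(a_j,c_j)\leq2\delta$ for all $j$, then $|\varphi(\bar a)-\varphi(\bar c)|\leq\e$.
\item If $R$ is a correlation and $\dis(R)\leq\eta$, then every fiber of $R$ has diameter at most $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Delta$ is functional, take $\delta=0$ and $\eta=\frac12\e_0$. Part (i) is trivial. Part (ii) holds because the closure of $R$ has the same distortion as $R$, and so is the graph of a bijection.

If $\Delta$ is u.u.c., the definition applied to identity correlations gives (i) for some $\delta>0$. The set
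\[
K=\{(p,q)\in S_2(T)^2: p\vdash d(x,y)=0,\ q\vdash d(x,y)\geq\delta\}
\]
is compact and misses the diagonal. Since $\Delta$ separates types, there is therefore an $\eta>0$ such that every $(p,q)\in K$ has $|\varphi(p)-\varphi(q)|>\eta$ for some $\varphi\in\Delta$. If $(a,b),(a,b')\in R$ and $d(b,b')\geq\delta$, then $(\tp(aa),\tp(bb'))\in K$, so $\dis(R)>\eta$. The fibers in $\M$ are handled symmetrically.
\end{proof}

Call a sequence $(a_i)_{i<\omega}$ in $\M$ \emph{tail-dense} if $\{a_i:i\geq n\}$ is dense for every $n$. The next proposition is the main step.

\begin{prop}\label{prop:descent}
Let $\e,\delta,\eta$ be as in Lemma~\ref{lem:fibers}. Suppose that $(a_i)$ and $(b_i)$ are tail-dense in $\M$ and $\N$, respectively, and that for every $\varphi(y_1,\dots,y_k)\in\Delta$,
\begin{equation}\label{eq:asymptotic}
\limsup_{i_1,\dots,i_k\to\infty}\bigl|\varphi^\M(a_{i_1},\dots,a_{i_k})-\varphi^\N(b_{i_1},\dots,b_{i_k})\bigr|\leq\eta .
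\end{equation}
Then $\rho_\Delta(\M,\N)\leq\eta+2\e$.
\end{prop}

\begin{proof}
Fix a non-principal ultrafilter $\Ucal$ on $\omega$, and regard $\M\preceq\M^\Ucal$ and $\N\preceq\N^\Ucal$ as usual. Let $s$ and $t$ range over the functions $\omega\to\omega$ that tend to infinity. Write $a[s]\in\M^\Ucal$ and $b[s]\in\N^\Ucal$ for the classes of $(a_{s(n)})_{n<\omega}$ and $(b_{s(n)})_{n<\omega}$, and let $R$ be the set of all pairs $(a[s],b[s])$.

Given any sequence $(c_n)$ in $\M$, we can choose $s(n)\geq n$ with $d(a_{s(n)},c_n)<2^{-n}$, and likewise in $\N$. So $R$ is a correlation between $\M^\Ucal$ and $\N^\Ucal$. By \eqref{eq:asymptotic} and \L o\'s's theorem, $\dis(R)\leq\eta$. Hence the fibers of $R$ have diameter at most $\delta$. Let
\[
S=\{(a,b)\in\M\times\N: d(a,a[s])\uparrow d(b,b[s])\leq2\delta\text{ for some }s\}.
\]
Lemma~\ref{lem:fibers}(i), applied in the two ultrapowers, gives $\dis(S)\leq\eta+2\e$. It remains to check that $S$ is a correlation.

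Fix $a\in\M$, choose $s$ with $a_{s(n)}\to a$, and let $\gamma$ be the distance from $b[s]$ to $\N$. For each $n$ we have
\[
\lim_{m\to\Ucal}d(b_{s(n)},b_{s(m)})=d(b_{s(n)},b[s])\geq\gamma,
\]
so there is an $m\geq n$ with $d(b_{s(n)},b_{s(m)})>\gamma-2^{-n}$. Put $t(n)=s(m)$. Then $a[t]=a=a[s]$, while $d(b[s],b[t])\geq\gamma$. Thus $b[s]$ and $b[t]$ lie in one fiber of $R$, and $\gamma\leq\delta$. Since $\N$ is complete, it is closed in $\N^\Ucal$. So, whether or not $\delta=0$, there is a $b\in\N$ with $d(b,b[s])\leq2\delta$, and then $(a,b)\in S$. By symmetry, $S$ also projects onto $\N$.
\end{proof}

\section{Scott Sentences for Distortion Systems}\label{sec:Scott}

Fix a distortion system $\Delta$ for $T$ and a list of variables $x_0,x_1,\dots$, whose order now matters.

\begin{defn}
A \emph{weak modulus} \cite{MSA} is a function $\Omega:[0,\infty)^\omega\to[0,\infty]$ that vanishes at $0$ and is non-decreasing, subadditive, lower semi-continuous, and separately continuous in each argument. A formula $\varphi(x_0,\dots,x_{n-1})$ \emph{obeys} $\Omega$ if, in every $\Lcal$-structure,
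\[
|\varphi(\bar a)-\varphi(\bar c)|\leq\Omega(d(a_0,c_0),\dots,d(a_{n-1},c_{n-1}),0,0,\dots).
\]
Let $\Delta^\Omega_n$ be the set of formulas $\varphi(x_0,\dots,x_{n-1})\in\Delta$ that obey $\Omega$.

We call $\Omega$ \emph{adequate for $\Delta$} if, for every $\varphi(y_1,\dots,y_k)\in\Delta$ and $\gamma>0$ and all sufficiently large $i_1,\dots,i_k$, the formula $\varphi(x_{i_1},\dots,x_{i_k})$ is within $\gamma$, in all models of $T$, of some formula in $\bigcup_n\Delta^\Omega_n$.
\end{defn}

The weak moduli allowed in \cite[Cor.~3.5]{Hanson} are adequate. For u.u.c.\ systems the assumption there is that all $\Delta$-formulas obey $\Omega$, so this is clear. For functional systems it is that each member of a uniformly dense sequence in $\Delta$ obeys $\Omega$ once its variables are shifted far enough, and that $\Omega$ is \emph{shift increasing}. The latter means that moving the arguments of $\Omega$ to later places, in the same order, cannot decrease its value. Together these give adequacy for $i_1<\dots<i_k$. To get it for arbitrary indices, apply this to the finitely many formulas obtained from $\varphi$ by permuting and identifying variables.\footnote{Adequate weak moduli always exist. Take a uniformly dense sequence $(\varphi_j)$ in $\Delta$, let $w_j$ be a concave modulus of uniform continuity for $\varphi_j$, and put $\Omega(t_0,t_1,\dots)=\sum_i\sum_{j\leq i}w_j(t_i)$.}

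\begin{defn}
The \emph{$n$-ary $\Linf$-formulas} are generated, simultaneously for all $n$, by the following rules. Members of $\Delta^\Omega_n$ are $n$-ary formulas. The $n$-ary formulas are closed under $1$-Lipschitz connectives and under $\sup$ and $\inf$ of uniformly bounded countable families. If $\varphi$ is $(n+1)$-ary, then $\sup_{x_n}\varphi$ and $\inf_{x_n}\varphi$ are $n$-ary. A \emph{sentence} is a $0$-ary formula.
\end{defn}

\begin{lem}\label{lem:invariance}
Every $\Linf$-formula $\varphi$ obeys $\Omega$, and so is continuous. If $R$ is a correlation between $\M$ and $\N$ and $(\bar a,\bar b)\in R$, then $|\varphi^\M(\bar a)-\varphi^\N(\bar b)|\leq\dis(R)$.
\end{lem}

\begin{proof}
Both estimates hold for members of $\Delta^\Omega_n$. Both are preserved by $1$-Lipschitz connectives and by suprema and infima over a common index set. This includes quantifiers: in the second estimate, a quantifier over $\M$ and a quantifier over $\N$ can both be indexed by the pairs in $R$.
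\end{proof}

Now let $\M$ be separable, and fix a countable dense set $A\subseteq\M$.

\begin{defn}
For $\alpha<\omega_1$ and $\bar a\in A^n$, define $n$-ary $\Linf$-formulas $\theta^\alpha_{\bar a}$, with values in $[0,1]$, by
\begin{align*}
\theta^0_{\bar a}&=\sup_{\psi\in\Delta^\Omega_n}\bigl(|\psi(x_0,\dots,x_{n-1})-\psi^\M(\bar a)|\downarrow1\bigr),\\
\theta^{\alpha+1}_{\bar a}&=\Bigl(\sup_{c\in A}\inf_{x_n}\theta^\alpha_{\bar ac}\Bigr)\uparrow\Bigl(\sup_{x_n}\inf_{c\in A}\theta^\alpha_{\bar ac}\Bigr),\\
\theta^\lambda_{\bar a}&=\sup_{\alpha<\lambda}\theta^\alpha_{\bar a}\qquad\text{for limit }\lambda.
\end{align*}
Formally, the first supremum is over a countable uniformly dense subset of $\Delta^\Omega_n$, which gives the same value.
\end{defn}

\begin{lem}\label{lem:theta}
\hfill
\begin{enumerate}[label=(\roman*)]
\item In every model of $T$, $\theta^\alpha_{\bar a}$ is non-decreasing in $\alpha$.
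\item In $\M$, $\theta^\alpha_{\bar a}(\bar a)=0$.
\item There is an $\alpha<\omega_1$ such that $\theta^\alpha_{\bar a}=\theta^{\alpha+1}_{\bar a}$ in $\M$ for all $\bar a\in A^{<\omega}$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(i):} Since $\Delta^\Omega_n\subseteq\Delta^\Omega_{n+1}$, we have $\theta^0_{\bar a}\leq\theta^0_{\bar ac}$ for all $c$, and hence $\theta^0_{\bar a}\leq\theta^1_{\bar a}$. The successor operation is monotone, so $\theta^\alpha_{\bar a}\leq\theta^{\alpha+1}_{\bar a}$ follows by induction on $\alpha$, for all $\bar a$ at once.

\emph{(ii):} We use induction on $\alpha$, and only the successor step needs comment. If $\theta^\alpha_{\bar ac}(\bar ac)=0$, then by Lemma~\ref{lem:invariance}, $\theta^\alpha_{\bar ac}(\bar ae)\leq\Omega(0,\dots,0,d(c,e),0,\dots)$ for every $e\in\M$. As $A$ is dense, both halves of $\theta^{\alpha+1}_{\bar a}(\bar a)$ vanish.

\emph{(iii):} The functions $\alpha\mapsto\theta^\alpha_{\bar a}(\bar c)$, for $n<\omega$ and $\bar a,\bar c\in A^n$, are countably many non-decreasing functions from $\omega_1$ to $[0,1]$. So they are all constant from some countable $\alpha$ on. By continuity, the equality $\theta^\alpha_{\bar a}=\theta^{\alpha+1}_{\bar a}$ extends from $A^n$ to $\M^n$.
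\end{proof}

Fix any $\alpha$ as in part (iii). The \emph{$(\Delta,\Omega)$-Scott sentence} of $\M$ is
\[
\sigma_\M=\theta^\alpha_\varnothing\uparrow\sup_{n<\omega,\ \bar a\in A^n}\ \sup_{x_0,\dots,x_{n-1}}\tfrac12\bigl|\theta^\alpha_{\bar a}-\theta^{\alpha+1}_{\bar a}\bigr|.
\]
This is the sentence of \cite{Hanson} when $\alpha$ is the $(\Delta,\Omega)$-Scott rank of $\M$, which is one of the permitted choices.\footnote{That rank is the first stage at which the same recursion stabilizes in $\M$ when it is run without the truncation at $1$ and with $\M$ in place of $A$. It is countable by the argument for (iii). It satisfies (iii) because truncation commutes with $\sup$ and $\inf$, and because passing to $A$ changes no values, by continuity.}

\begin{thm}\label{thm:Scott}
Let $\Delta$ be a functional or u.u.c.\ distortion system for $T$, and let $\Omega$ be adequate for $\Delta$. For all separable $\M,\N\models T$,
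\[
\N\models\sigma_\M\leq0\quad\Longleftrightarrow\quad\rho_\Delta(\M,\N)=0.
\]
\end{thm}

\begin{proof}
$(\Leftarrow):$ By Lemma~\ref{lem:theta}, $\sigma_\M$ has value $0$ in $\M$. So by Lemma~\ref{lem:invariance} its value in $\N$ is at most $\rho_\Delta(\M,\N)$.

$(\Rightarrow):$ Fix $\e>0$ and take $\delta$ and $\eta$ from Lemma~\ref{lem:fibers}, decreasing $\eta$ so that $\eta\leq\e\downarrow1$. Call a pair $(\bar a,\bar b)\in A^n\times\N^n$ \emph{good} if $\theta^\alpha_{\bar a}(\bar b)<\eta$ in $\N$.

Since $\N\models\sigma_\M\leq0$, the empty pair is good, and every good pair also satisfies $\theta^{\alpha+1}_{\bar a}(\bar b)<\eta$. The latter implies that for each $c\in A$ there is an $e\in\N$ with $(\bar ac,\bar be)$ good, and that for each $e\in\N$ there is a $c\in A$ with $(\bar ac,\bar be)$ good. So we can build sequences $(a_i)$ in $A$ and $(b_i)$ in $\N$ with $(a_{<n},b_{<n})$ good for every $n$, prescribing $a_i$ for even $i$ and $b_i$ for odd $i$. Prescribe them so that both sequences are tail-dense.

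By Lemma~\ref{lem:theta}(i), $\theta^0_{a_{<n}}(b_{<n})<\eta\leq1$, and therefore
\[
|\psi^\M(a_{<n})-\psi^\N(b_{<n})|<\eta\qquad\text{for all }n<\omega\text{ and }\psi\in\Delta^\Omega_n.
\]
Since $\Omega$ is adequate, this gives \eqref{eq:asymptotic}. By Proposition~\ref{prop:descent}, $\rho_\Delta(\M,\N)\leq\eta+2\e\leq3\e$. As $\e$ was arbitrary, $\rho_\Delta(\M,\N)=0$.
\end{proof}

\section{Many-Sorted Languages}\label{sec:sorts}

Suppose that $\Lcal$ has countably many sorts, with correlations and density understood sort by sort. Give each $x_n$ a copy in every sort, and add a supremum over the sort of $c$ and $x_n$ to the definition of $\theta^{\alpha+1}_{\bar a}$. The arguments of Section~\ref{sec:Scott} are unchanged, and they produce sequences that are tail-dense in each sort. In Proposition~\ref{prop:descent}, restrict to functions $s$ for which all the $a_{s(n)}$ have the same sort. The proof then goes through, even if $\delta$ depends on the sort. This covers all functional systems, and all u.u.c.\ systems with finitely many sorts.

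For a u.u.c.\ system with infinitely many sorts, one $\eta$ may not serve for all of them in Lemma~\ref{lem:fibers}(ii). Here we keep Hanson's hypothesis that all $\Delta$-formulas obey $\Omega$, and finish as he does. Take $\delta>0$ as in Lemma~\ref{lem:fibers}(i) and run the back-and-forth with $\eta=\e\downarrow1$. The relation $\{(a_i,b_i):i<\omega\}$ then has distortion at most $\eta$, so its $\delta$-neighborhood is a correlation of distortion at most $3\e$.

Letting $\delta$ depend on the sort also gives something new. Hanson asks whether the theorem extends to the larger class of regular systems \cite[Question~3.9]{Hanson}. His example of a regular system that is neither functional nor u.u.c.\ consists of two metric spaces, compared by the Gromov-Hausdorff distance in the first sort and the Lipschitz distance in the second. This system satisfies the conclusion of Lemma~\ref{lem:fibers} with $\eta=\frac14\e$, with $\delta=\frac12\e$ in the first sort, and with $\delta=0$ in the second. Theorem~\ref{thm:Scott} therefore holds for it. We do not settle the general question.

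\end{document}
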